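\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Short proofs of stability and instability in magnetic fields]
{Short proofs of stability and instability\\ for a particle at rest in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

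\begin{document}

\begin{abstract}
Enciso and Peralta-Salas showed that a charged particle at rest is Lyapunov
unstable at a regular point of a $C^1$ magnetic field and at an isolated zero
of an analytic one, but can be stable at an isolated zero of a smooth
divergence-free field. We give shorter proofs of these three results. The
stable example becomes an explicit series of dilates of one vector field, and
requires no gluing or extension theorem. The two instability results are
deduced from a single Gronwall estimate, combined in the analytic case with
Brunella's theorem, as in the original proof.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This note concerns the Newton--Lorentz equation
\begin{equation}
    \ddot x=\dot x\times B(x)\,,
    \label{eq:NL}
\end{equation}
where the magnetic field $B$ is a $C^1$ vector field on an open set
$U\subset\R^3$ containing the origin. The acceleration is perpendicular to the
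velocity, so the speed $\abs{\dot x}$ is constant along each solution. A
particle with zero speed stays where it is, and the question is whether a slow
particle starting near the origin must remain near it.

\begin{definition*}
We call the equilibrium $(x,\dot x)=(0,0)$ \emph{Lyapunov stable} if to each
$r>0$ there corresponds a $\delta>0$ such that the solutions with
$\abs{x(0)}+\abs{\dot x(0)}<\delta$ satisfy $\abs{x(t)}<r$ at all positive
times. We call it \emph{Lyapunov unstable} if this fails.
\end{definition*}

The three theorems below are due to Enciso and Peralta-Salas~\cite{EP}. Our
purpose is to prove them more simply, under the same hypotheses and without
using any lemma from that paper. In the first two, the divergence of $B$ is
arbitrary.

\begin{theorem}
\label{thm:regular}
The equilibrium $(0,0)$ is Lyapunov unstable for every $C^1$ field with
$B(0)\neq0$.
\end{theorem}

\begin{theorem}
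\label{thm:analytic}
The equilibrium $(0,0)$ is Lyapunov unstable for every real-analytic field that
has an isolated zero at the origin.
\end{theorem}

As in~\cite{EP}, the mechanism behind Theorem~\ref{thm:analytic} is that slow
particles can follow field lines, one of which tends to the zero by a theorem
of Brunella~\cite{Brunella}. We quote Brunella's theorem, as that paper does;
it is the only nonelementary result used in this note. What we simplify, in
Section~\ref{sec:instability}, is the comparison between particles and field
lines. Subtracting a suitable vector field from the velocity reduces it to one
differential inequality, with no splitting into parallel and normal components.
The argument works for $C^1$ fields, so it also yields
Theorem~\ref{thm:regular} (see Appendix~\ref{sec:regular}).

The third theorem, whose proof is the longest in~\cite{EP}, shows that
smoothness cannot replace analyticity.

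\begin{theorem}
\label{thm:smooth}
The equilibrium $(0,0)$ is Lyapunov stable for some field
$B\in C^\infty_c(\R^3;\R^3)$ that is divergence-free, vanishes to infinite
order at the origin, and has no zeros in $\{0<\abs x<1\}$.
\end{theorem}

From~\cite{EP} we keep the plan of surrounding the origin by ever smaller and
weaker axisymmetric barriers. The axis has to change from one barrier to the
next, and the difficulty is to make this change without creating zeros or
divergence. In~\cite{EP} each torus is placed around a meridional circle of the
preceding one, following Kozlov and Treshchev~\cite{KT}, and the fields are
joined by means of an interpolating diffeomorphism and a solenoidal gluing
lemma. The observation that removes this work is that \emph{a constant vertical
field is axisymmetric about every vertical axis}. If each barrier field is
constant and vertical on both sides of a spherical shell, then barriers with
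different vertical axes can just be added. In Section~\ref{sec:stable} we
accordingly take, in the unit ball,
\[
    B(x)=\sum_{k\geq1}8^{-k^2}\,V(8^kx)\,,
\]
where $V$ is the explicit field~\eqref{eq:V}.

Several of the ingredients are classical. The correction to the velocity in
Section~\ref{sec:instability} is the curvature drift of guiding-center theory;
it appears in~\cite{EP}, together with the cancellation of the singular term in
the energy estimate. Rigorous accounts of the guiding-center limit can be found
in~\cite{BG,FR}, and its interpretation in terms of approximate slow manifolds
is surveyed in~\cite{BK}. The first integral in Section~\ref{sec:stable} is the
canonical angular momentum. Finally, deforming a vertical field
axisymmetrically, with an azimuthal component to prevent zeros, is the device
behind Wilson's plug~\cite{Wilson} and its volume-preserving
version~\cite{Kuperberg}. For earlier work on the stability problem itself, and
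for its relation to the converse of the Lagrange--Dirichlet theorem, see the
introduction of~\cite{EP}.

\section{Lyapunov instability at isolated zeros of analytic fields}
\label{sec:instability}

We first show that a slow particle follows any compact piece of field line, and
then apply this to pieces that begin close to the origin. By a \emph{regular
arc} we mean a curve $\Gamma:[0,S]\to U\cap\{B\neq0\}$, with $S>0$, such that
$\Gamma'=n(\Gamma)$, where $n$ is one of the two unit fields $\pm B/\abs B$.

\begin{lemma}
\label{lem:tracking}
Let $\Gamma$ be a regular arc of a $C^1$ field $B$, and let $x_\eps$ be the
solution of~\eqref{eq:NL} with $x_\eps(0)=\Gamma(0)$ and
$\dot x_\eps(0)=\eps\Gamma'(0)$. Then $x_\eps$ is defined on $[0,S/\eps]$ for
small $\eps>0$, and $x_\eps(s/\eps)\to\Gamma(s)$ uniformly on $[0,S]$ as
$\eps\to0$.
\end{lemma}

\begin{proof}
Fix $h>0$ such that the closed $h$-neighborhood $N$ of the arc is contained in
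$U\cap\{B\neq0\}$, and let $L:=\max_N\norm{Dn}$. Since $\abs n=1$, the
continuous field $\kappa:=(Dn)n$ is orthogonal to $B$. Hence
$\kappa=Z_0\times B$ with $Z_0:=(B\times\kappa)/\abs B^2$. Given $\eta>0$,
approximate $Z_0$ uniformly by a smooth field $Z$ so that
$\abs{Z\times B-\kappa}\leq\eta$ on $N$.

The curve $X(s):=x_\eps(s/\eps)$ satisfies $\abs{X'}=1$ and
$\eps X''=X'\times B(X)$. Set
\[
    Y:=X-\Gamma\,,\qquad W:=X'-n(X)-\eps Z(X)\,.
\]
As long as $\abs Y\leq h$, we have, with the fields evaluated at $X$,
\begin{align*}
    Y'&=W+\bigl(n(X)-n(\Gamma)\bigr)+\eps Z\,,\\
    W'&=\eps^{-1}\,W\times B-(Dn)W+R\,,
    \qquad R:=Z\times B-\kappa-\eps(Dn)Z-\eps(DZ)X'\,.
\end{align*}
For all sufficiently small $\eps$, depending on $\eta$ and $Z$, we have
$\eps\abs Z\leq\eta$ and $\abs R\leq2\eta$. The term $\eps^{-1}W\times B$ is
orthogonal to $W$, so $E:=\abs Y^2+\abs W^2$ satisfies $E(0)\leq\eta^2$ and
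\[
    E'\leq2\abs Y\bigl(\abs W+L\abs Y+\eta\bigr)
         +2\abs W\bigl(L\abs W+2\eta\bigr)
      \leq(2L+2)E+5\eta^2\,.
\]
By Gronwall's inequality, $E\leq C^2\eta^2$ with $C^2:=(1+5S)e^{(2L+2)S}$, a
constant independent of $\eta$, $Z$ and $\eps$. If $C\eta<h$, then $\abs Y$
never reaches $h$. The solution therefore exists up to $s=S$ and satisfies
$\abs{X-\Gamma}\leq C\eta$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{remark}
When $B$ is $C^2$, one can take $Z=Z_0$ and $\eta$ a constant multiple of
$\eps$. This recovers the rate $\abs{X-\Gamma}+\abs{X'-\Gamma'}=O(\eps)$
of~\cite{EP}, which we will not need.
\end{remark}

\begin{corollary}
\label{cor:escape}
If some point $p\neq0$ is the endpoint of regular arcs that start arbitrarily
close to the origin, then $(0,0)$ is Lyapunov unstable.
\end{corollary}

\begin{proof}
For any $\delta>0$, take such an arc with $\abs{\Gamma(0)}<\delta/2$. By
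Lemma~\ref{lem:tracking}, there is $\eps<\delta/2$ for which
$\abs{x_\eps(S/\eps)}\geq\abs p/2$. Thus stability fails for $r=\abs p/2$.
\end{proof}

In the analytic case the arcs are supplied by the following result.

\begin{theorem}[Brunella~\cite{Brunella}]
\label{thm:Brunella}
An isolated zero of a real-analytic vector field in dimension three is the
limit, in forward or in backward time, of a nonconstant trajectory.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
By Theorem~\ref{thm:Brunella}, one of the equations $\dot q=\pm B(q)$ has a
nonconstant solution $q:(-\infty,0]\to U$ that tends to the origin as
$t\to-\infty$. By uniqueness, this solution meets no zero of $B$; in particular
$p:=q(0)\neq0$. The restrictions of $q$ to the intervals $[-T,0]$, parametrized
by arclength, are regular arcs as required in Corollary~\ref{cor:escape}.
\end{proof}

\section{An explicit smooth field with a Lyapunov stable equilibrium}
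\label{sec:stable}

We prove Theorem~\ref{thm:smooth} in three steps. The first produces a barrier
in the shell $1\leq\abs y\leq8$, the second adds up its dilates, and the third
deduces stability. Throughout, $e_3:=(0,0,1)$, and $\chi:\R\to[0,1]$ is a
smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\subsubsection*{Step 1: One magnetic barrier}

Define
\[
    K(y):=(-y_2,\,y_1+3,\,0)\,,\qquad \rho:=\abs K\,,\qquad
    d:=\sqrt{(\rho-3)^2+y_3^2}\,.
\]
The field $K$ generates the rotations about the vertical axis through
$(-3,0,0)$, and $\rho$ is the distance to this axis. The function $d$ is the
distance to the circle $\{\rho=3,\ y_3=0\}$. This circle passes through the
origin and has diameter $6$, so
\begin{equation}
    d\leq\abs y\leq d+6\,,\qquad \abs{\rho-3}\leq d\,.
    \label{eq:geometry}
\end{equation}
The function $m:=\chi(d)$ is smooth, being constant near the axis and near the
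circle, and $K\cdot\nabla m=0$. Our basic field is
\begin{equation}
    V:=\curl(mK)+m(1-m)K=\nabla m\times K+2m\,e_3+m(1-m)K\,.
    \label{eq:V}
\end{equation}
It is divergence-free because $\Div K=0$ and $K\cdot\nabla m=0$. Note that
$\nabla m=0$ wherever $m$ takes one of its extreme values $0$ and $1$. Hence,
by~\eqref{eq:geometry},
\begin{equation}
    V=0\quad\text{for }\abs y\leq1\,,\qquad
    V=2e_3\quad\text{for }\abs y\geq8\,.
    \label{eq:ends}
\end{equation}

Adding a weak vertical field to a positive multiple of $V$ removes its zeros
and gives a barrier.

\begin{lemma}
\label{lem:barrier}
If $0<b\leq a/160$, the field $G:=aV+2b\,e_3$ vanishes nowhere, and any solution
of $\ddot y=\dot y\times G(y)$ that goes from the sphere $\abs y=1$ to the
sphere $\abs y=8$ has speed at least $a/10$.
\end{lemma}

\begin{proof}
With $\mu:=am+b>0$, we can write
\[
    G=\nabla\mu\times K+2\mu\,e_3+am(1-m)K\,.
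\]
At points where $m$ is $0$ or $1$, this reduces to $2\mu\,e_3\neq0$. At the
remaining points $d<2$, so $\rho>1$ and $G\cdot K=am(1-m)\rho^2>0$. Thus $G$
has no zeros.

Since $K\cdot\nabla\mu=0$ and $2K\times e_3=\nabla(\rho^2)$, we have
$K\times G=\rho^2\nabla\mu+\mu\nabla(\rho^2)=\nabla(\mu\rho^2)$. The matrix $DK$
is antisymmetric, so along a solution
\[
    \frac{d}{dt}(\dot y\cdot K)=(\dot y\times G)\cdot K
    =-\dot y\cdot(K\times G)=-\frac{d}{dt}(\mu\rho^2)\,.
\]
Therefore $I:=\dot y\cdot K+\mu\rho^2$ is conserved.

Consider a solution of speed $v$ joining the two spheres, and
use~\eqref{eq:geometry}. At the initial point $d\leq1$, so $\mu=b$ and
$\rho\leq4$, which gives $I\leq4v+16b$. At the final point $d\geq2$, so the
solution passes through a point with $d=2$. There $\mu\geq a$ and
$1\leq\rho\leq5$, which gives $I\geq a-5v$. Hence $9v\geq a-16b\geq9a/10$.
\end{proof}

\subsubsection*{Step 2: Superposition and smoothness}

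Let $a_k:=8^{-k^2}$ and $b_k:=\sum_{j>k}a_j$, and define
\begin{equation}
    B(x):=\sum_{k\geq1}a_kV(8^kx)-b_0\curl\bigl(\chi(\abs x)K(x)\bigr)\,.
    \label{eq:B}
\end{equation}
The derivatives of order $\ell$ of the $k$-th summand are bounded by
$C_\ell\,8^{k\ell-k^2}$, so the series converges uniformly together with all
its derivatives. Every term in~\eqref{eq:B} is divergence-free and vanishes
near the origin. It follows that $B$ is smooth, divergence-free and flat at the
origin.

The last term in~\eqref{eq:B} is zero for $\abs x\leq1$ and only serves to make
the support compact. Indeed, for $\abs x\geq2$ the series equals
$2b_0e_3=b_0\curl K$ by~\eqref{eq:ends}, and so $B=0$ there.

The punctured ball $0<\abs x\leq1$ is the union of the shells
\[
    A_k:=\{1\leq8^k\abs x\leq8\}\,,\qquad k\geq1\,.
\]
On $A_k$, by~\eqref{eq:ends}, the field $V(8^jx)$ equals $0$ if $j<k$ and
$2e_3$ if $j>k$. Consequently
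\begin{equation}
    B(x)=G_k(8^kx)\quad\text{on }A_k\,,\qquad
    \text{where } G_k:=a_kV+2b_ke_3\,.
    \label{eq:shell}
\end{equation}
Lemma~\ref{lem:barrier} applies to each $G_k$, because
\[
    0<\frac{b_k}{a_k}=\sum_{i\geq1}8^{-2ki-i^2}
    \leq\sum_{i\geq1}8^{-3i}=\frac1{511}\,.
\]
In particular, $B$ has no zeros in the punctured unit ball.

\subsubsection*{Step 3: Stability}

Solutions of~\eqref{eq:NL} exist for all time, since $B$ is smooth on $\R^3$ and
their speed is constant. Given $r>0$, take $k\geq1$ with $8^{1-k}<r$, and let
$x$ be a solution with
\[
    \abs{x(0)}+\abs{\dot x(0)}<\delta:=8^{-k}a_k/10\,.
\]
It starts inside the inner sphere of $A_k$. Suppose that it reaches the outer
sphere, for the first time at $t_1>0$, and let $t_0$ be the last time before
$t_1$ at which it lies on the inner one. On $[t_0,t_1]$ it stays in $A_k$, so
by~\eqref{eq:shell} the curve $y:=8^kx$ solves $\ddot y=\dot y\times G_k(y)$
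there. This curve goes from $\abs y=1$ to $\abs y=8$ with speed less than
$a_k/10$, contradicting Lemma~\ref{lem:barrier}. Thus $\abs{x(t)}<8^{1-k}<r$ for
all $t\geq0$, and Theorem~\ref{thm:smooth} is proved.\qed

\appendix

\section{Proof of Theorem~\ref{thm:regular}}
\label{sec:regular}

If $B(0)\neq0$, the field line through the origin gives a regular arc with
$\Gamma(0)=0$. Since $\Gamma'(0)\neq0$, we have $p:=\Gamma(S)\neq0$ when $S$ is
small. Corollary~\ref{cor:escape}, applied to this one arc, proves the
theorem.\qed

A different short argument, credited to R.~de la Llave, is given in the appendix
of~\cite{EP}.

\begin{thebibliography}{9}

\bibitem{BG}
U.~Boscain and W.~Gerner,
\emph{Charged particle motion in a strong magnetic field: Applications to plasma
confinement}, arXiv:2504.04165.

\bibitem{Brunella}
M.~Brunella,
\emph{Instability of equilibria in dimension three},
Ann. Inst. Fourier (Grenoble) \textbf{48} (1998), 1345--1357.

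\bibitem{BK}
J.~W. Burby and T.~J. Klotz,
\emph{Slow manifold reduction for plasma science}, arXiv:2006.06636.

\bibitem{EP}
A.~Enciso and D.~Peralta-Salas,
\emph{Stability and instability for particle dynamics in magnetic fields},
arXiv:2610.27893.

\bibitem{FR}
F.~Filbet and L.~M. Rodrigues,
\emph{Asymptotics of the three-dimensional Vlasov equation in the large magnetic
field limit}, J. \'Ec. polytech. Math. \textbf{7} (2020), 1009--1067.

\bibitem{KT}
V.~V. Kozlov and D.~V. Treshchev,
\emph{Instability of isolated equilibria of dynamical systems with invariant
measure in spaces of odd dimension}, Math. Notes \textbf{65} (1999), 565--570.

\bibitem{Kuperberg}
G.~Kuperberg,
\emph{A volume-preserving counterexample to the Seifert conjecture},
Comment. Math. Helv. \textbf{71} (1996), 70--97.

\bibitem{Wilson}
F.~W. Wilson,
\emph{On the minimal sets of non-singular vector fields},
Ann. of Math. (2) \textbf{84} (1966), 529--536.

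\end{thebibliography}

\end{document}
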